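\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the entropic rate\\ in the central limit theorem for stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Toscani gives the rate $n^{-(2-\lambda)/(2\lambda)}$ for the convergence in relative entropy of normalized sums to a symmetric stable law of order $1<\lambda<2$, when the summands have finite Fisher information and finite relative fractional Fisher information. We give a short proof, based on the variational formula for the entropy and on the boundedness of the logarithmic derivative of the stable density. The proof does not use the classical Fisher information, and its constant depends only on $\lambda$. One more estimate yields a logarithmic Sobolev inequality which is linear in the fractional Fisher information, and the rate $n^{-(2-\lambda)/\lambda}$, whose exponent is optimal. We also show that the prefactor in the inequality on which the original proof rests has to be changed.
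\end{abstract}

\noindent{\bf Keywords:} Stable laws; Central limit theorem; Relative entropy; Fractional Fisher information; Logarithmic Sobolev inequality; Stein's method.

\section{Introduction}

Fix $1<\lambda<2$, and let $Z_\lambda$ be the symmetric stable random variable whose density $\omega$ has Fourier transform $\widehat\omega(\xi)=e^{-|\xi|^\lambda}$. Given independent copies $X_1,X_2,\dots$ of a centered random variable $X$ with density $f$, we want to know how fast the sums
\begin{equation}\label{sums}
T_n=\frac1{n^{1/\lambda}}\sum_{j=1}^nX_j
\end{equation}
approach $Z_\lambda$. The distance is measured by the relative entropy
\[
H(X|\,Z_\lambda)=\int_\R f(x)\log\frac{f(x)}{\omega(x)}\,dx .
\]
Bobkov, Chistyakov and G\"otze \cite{BCG-en} showed that weak convergence of $T_n$ to $Z_\lambda$ implies $H(T_n|\,Z_\lambda)\to0$, provided that this quantity is finite for some $n$. They treated the relative Fisher information in \cite{BCG-fi}. Neither result comes with a rate.

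To obtain one, Toscani \cite{To-Fish} introduced the relative fractional Fisher information
\begin{equation}\label{Ilambda}
I_\lambda(X)=\int_{\{f>0\}}\left(\frac{\mD_{\lambda-1}f(x)}{f(x)}+\frac x\lambda\right)^2f(x)\,dx,
\end{equation}
where $\mD_{\lambda-1}$ is the fractional derivative of order $\lambda-1$. His convergence theorem \cite[Theorem 6]{To} assumes that $X$ is in the domain of normal attraction of $Z_\lambda$, and that both $I_\lambda(X)$ and the classical Fisher information $I(X)=\int_{\{f>0\}}(f')^2/f$ are finite. Its conclusion is
\begin{equation}\label{old-rate}
H(T_n|\,Z_\lambda)\le C_\lambda(X)\,n^{-(2-\lambda)/(2\lambda)}\,I_\lambda(X)^{1/2},
\end{equation}
with an unspecified constant depending on the law of $X$.

The argument of \cite{To}, which is the only one we know of, has four parts. The first shows that the entropy tends to zero along a fractional Fokker--Planck equation, by bounding the solution from above and below. The second differentiates the entropy along this equation (cf.\ also Johnson \cite{Joh}) and applies the classical and the fractional Blachman--Stam inequalities, to arrive at \cite[Theorem 4]{To}:
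\begin{equation}\label{old-lsi}
H(X|\,Z_\lambda)\le\lambda\,2^{1/\lambda}\min\{I(X),I(Z_\lambda)\}^{1/2}\,I_\lambda(X)^{1/2}.
\end{equation}
The third is the monotonicity theorem for $I_\lambda(T_n)$, proved in \cite{To-Fish} with Hoeffding's variance drop inequality. The fourth bounds $I(T_n)$ uniformly in $n$, through Fourier estimates and a convolution inequality quoted from \cite{BCG-fi}.

In this note we keep the density fixed and let a test function evolve. No entropy is then differentiated, and no pointwise or Sobolev estimate on the density of $T_n$ is needed. The concavity of the logarithm and one integration by parts give
\begin{equation}\label{new-lsi}
H(X|\,Z_\lambda)\le C_\lambda\,I_\lambda(X)^{1/2},
\end{equation}
where
\begin{equation}\label{const}
C_\lambda=\frac{\pi K_\lambda}{\sin(\pi/\lambda)},\qquad K_\lambda=\sup_{x\in\R}\frac{|\omega'(x)|}{\omega(x)}<\infty .
\end{equation}
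The same computation, together with the additivity of the variance, gives \eqref{old-rate} with the constant $C_\lambda$.

The difference between the prefactors in \eqref{old-lsi} and \eqref{new-lsi} is necessary, because \eqref{old-lsi} is false as stated. If $X$ is the sum of $Z_\lambda$ and an independent Gaussian variable of growing variance, its right-hand side stays bounded and its left-hand side diverges (Section \ref{counter}). Thus we prove the convergence theorem of \cite{To} in full, and we replace its intermediate inequality by a correct one.

The tools we use are classical. Information-theoretic proofs of the central limit theorem begin with Linnik \cite{Lin} and Barron \cite{Bar}. The addition of scores of independent variables is due to Stam \cite{Sta} and Blachman \cite{Bla}, and its fractional version to Toscani \cite[Lemma 1]{To-Fish}; our Lemma \ref{lem-sum} is a weak form of the latter, proved here directly. Our interpolation is the adjoint of the one in \cite{To}. Evolving the test function is the generator approach to Stein's method of Barbour \cite{Bb}. Stein's method was developed for stable laws, in Wasserstein distance, by Xu \cite{Xu}, and was related to entropy for diffusions by Ledoux, Nourdin and Peccati \cite{LNP}. The variational formula, and the use of $Lw/w$ for a Markov generator $L$, go back to Donsker and Varadhan \cite{DV}. The logarithm of a semigroup acting on $e^\psi$ is the Hopf--Cole transform, used for functional inequalities by Bobkov, Gentil and Ledoux \cite{BGL}. Our gradient bound is a close relative of the Harnack inequalities for stable Ornstein--Uhlenbeck processes of J.~Wang \cite{Wa}. What seems to be new is their combination in Theorems \ref{thm-ent} and \ref{thm-lin}.

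Section \ref{score} deals with scores, and Section \ref{entropy} with the entropy inequality. The proof of \eqref{old-rate} ends in the first lines of Section \ref{conv}. The rest of that section is a complement, in which the exponent is doubled. The Appendix discusses a convention about the zeros of $f$, the failure of \eqref{old-lsi}, and the optimality of the doubled exponent.

\section{Fractional scores}\label{score}

We write $\widehat f(\xi)=\int_\R e^{-i\xi x}f(x)\,dx$. The fractional derivative of a density $f$ is the distribution $\mD_{\lambda-1}f=\kappa\,(|x|^{1-\lambda}*f)'$, where $\kappa>0$ is fixed by
\begin{equation}\label{symbol}
\widehat{\mD_{\lambda-1}f}(\xi)=m(\xi)\widehat f(\xi),\qquad m(\xi)=i\sgn(\xi)\,|\xi|^{\lambda-1}.
\end{equation}
The condition $I_\lambda(X)<\infty$ means that there is a function $u$ such that
\begin{equation}\label{def-u}
\mD_{\lambda-1}f(x)=\Big(u(x)-\frac x\lambda\Big)f(x),\qquad I_\lambda(X)=E[u(X)^2]<\infty .
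\end{equation}
It is understood here that $\mD_{\lambda-1}f=0$ a.e.\ on $\{f=0\}$, as it is in the proof of \cite[Lemma 1]{To-Fish}. This convention is empty for positive densities. We check in Section \ref{zeros} that it is also automatic under the hypotheses of \cite{To}.

Given two integrable random variables $Y$ and $U$ on the same probability space, let us call $U$ a \emph{relative score} for $Y$ if
\begin{equation}\label{def-score}
E\Big[\Big(U-\frac Y\lambda\Big)e^{-i\xi Y}\Big]=m(\xi)\,E\big[e^{-i\xi Y}\big],\qquad \xi\in\R .
\end{equation}
We do not ask that $U$ be a function of $Y$, and for this reason scores can simply be added.

\begin{lem}\label{lem-sum}
Let $X$ be centered, with $I_\lambda(X)<\infty$. Then the random variable $U_n=n^{-1/\lambda}\sum_{j=1}^nu(X_j)$ is a relative score for $T_n$, and
\[
E[U_n^2]=n^{-(2-\lambda)/\lambda}\,I_\lambda(X).
\]
\end{lem}

\begin{proof}
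By \eqref{symbol} and \eqref{def-u}, $u(X)$ is a relative score for $X$. Put $a=n^{-1/\lambda}$. By independence,
\[
E\Big[\Big(U_n-\frac{T_n}\lambda\Big)e^{-i\xi T_n}\Big]=na\,m(a\xi)\,\widehat f(a\xi)^n=m(\xi)\,E\big[e^{-i\xi T_n}\big],
\]
because $na^\lambda=1$. The choice $\xi=0$ in \eqref{def-score} gives $E[u(X)]=E[X]/\lambda=0$, whence $E[U_n^2]=na^2I_\lambda(X)$.
\end{proof}

\section{An entropy inequality by duality}\label{entropy}

We use two known facts. The first is the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}. For every random variable $Y$,
\begin{equation}\label{dv}
H(Y|\,Z_\lambda)=\sup_\psi\Lambda(\psi),\qquad \Lambda(\psi)=E[\psi(Y)]-\log E\big[e^{\psi(Z_\lambda)}\big],
\end{equation}
where the entropy is $+\infty$ if $Y$ has no density. The supremum may be taken over bounded Borel functions or over bounded continuous functions. By dominated convergence, $\psi\in C_c^\infty(\R)$ is then enough.

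The second is that the constant $K_\lambda$ in \eqref{const} is finite \cite[formula (2.6)]{BCG-fi}. Indeed, $\xi e^{-|\xi|^\lambda}$ and its first three derivatives are integrable, so that $|\omega'(x)|\le C(1+|x|)^{-3}$. On the other hand, it is classical \cite{Zol} that $\omega$ is positive and that $|x|^{1+\lambda}\omega(x)$ has a finite positive limit at infinity.

Let now $U$ be a relative score for $Y$. Consider the operator
\[
Lv(x)=c_\lambda\int_0^\infty\frac{v(x+y)+v(x-y)-2v(x)}{y^{1+\lambda}}\,dy-\frac x\lambda\,v'(x),
\]
where $c_\lambda>0$ is such that the first term multiplies $e^{-i\xi x}$ by $-|\xi|^\lambda$. Since $i\xi\,m(\xi)=-|\xi|^\lambda$, multiplication of \eqref{def-score} by $i\xi$ gives
\begin{equation}\label{stein}
E[Lv(Y)]=-E[U\,v'(Y)]
\end{equation}
for $v(x)=e^{-i\xi x}$. Let $\mC$ be the class of smooth functions which are integrable together with all their derivatives. Their Fourier transforms decrease rapidly, so Fourier inversion and Fubini's theorem extend \eqref{stein} to all $v\in\mC$.

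Fix $\psi\in C_c^\infty(\R)$. For $t\ge0$ put $\alpha=e^{-t/\lambda}$, $\beta=(1-e^{-t})^{1/\lambda}$, and
\[
w_t(x)=E\big[e^{\psi(\alpha x+\beta Z_\lambda)}\big],\qquad v_t=\log w_t .
\]
Since $e^\psi-1\in C_c^\infty(\R)$, we have $w_t-1\in\mC$. Moreover $w_t$, $1/w_t$ and each $x$-derivative of $w_t$ are bounded, uniformly in $t$. Hence $v_t\in\mC$, and $|Lw_t(x)|\le C(1+|x|)$. Also
\[
\partial_tw_t=Lw_t .
\]
In fact, the functions $E[e^{-i\xi(\alpha x+\beta Z_\lambda)}]=\exp(-i\alpha\xi x-\beta^\lambda|\xi|^\lambda)$ solve this equation by direct differentiation, and $w_t-1$ is their superposition with a rapidly decreasing weight.

The function $v_t$ satisfies two pointwise inequalities. First, the concavity of the logarithm gives $v_t(x\pm y)-v_t(x)\le(w_t(x\pm y)-w_t(x))/w_t(x)$. Since $v_t'=w_t'/w_t$, it follows that
\begin{equation}\label{concave}
Lv_t\le\frac{Lw_t}{w_t}=\partial_tv_t .
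\end{equation}
Second, for $t>0$ an integration by parts gives
\begin{equation}\label{grad}
w_t'(x)=-\frac\alpha\beta\int_\R e^{\psi(\alpha x+\beta z)}\,\omega'(z)\,dz,
\qquad\text{whence}\qquad |v_t'|\le K_\lambda\,\frac\alpha\beta .
\end{equation}

Now $v_0=\psi$, while $v_t$ converges pointwise and boundedly to the constant $\log E[e^{\psi(Z_\lambda)}]$ as $t\to\infty$. The bound $|\partial_tv_t(Y)|\le C(1+|Y|)$ lets us differentiate $E[v_t(Y)]$ under the expectation. By \eqref{concave} and \eqref{stein},
\begin{equation}\label{key}
\Lambda(\psi)=-\lim_{T\to\infty}\int_0^TE[\partial_tv_t(Y)]\,dt\le\int_0^\infty E[U\,v_t'(Y)]\,dt .
\end{equation}
By \eqref{grad} the last integral is at most $C_\lambda E|U|$, because
\begin{equation}\label{beta}
\int_0^\infty\frac\alpha\beta\,dt=\int_0^1s^{1/\lambda-1}(1-s)^{-1/\lambda}\,ds=\frac\pi{\sin(\pi/\lambda)} .
\end{equation}
Taking the supremum over $\psi$, we obtain the following result.

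\begin{thm}\label{thm-ent}
If $U$ is a relative score for $Y$, then
\[
H(Y|\,Z_\lambda)\le C_\lambda\,E|U| .
\]
In particular, \eqref{new-lsi} holds for every centered $X$ with $I_\lambda(X)<\infty$.
\end{thm}

\section{Rates of convergence in relative entropy}\label{conv}

Apply Theorem \ref{thm-ent} to the pair $(T_n,U_n)$ of Lemma \ref{lem-sum}, and use $E|U_n|\le E[U_n^2]^{1/2}$. This proves the convergence theorem.

\begin{thm}\label{thm-main}
Let $1<\lambda<2$, and let $X$ be a centered random variable with $I_\lambda(X)<\infty$. Then, for all $n\ge1$, the sums \eqref{sums} satisfy
\[
H(T_n|\,Z_\lambda)\le C_\lambda\,n^{-(2-\lambda)/(2\lambda)}\,I_\lambda(X)^{1/2},
\]
where $C_\lambda$ is given by \eqref{const}.
\end{thm}

Theorem \ref{thm-main} contains \cite[Theorem 6]{To}. That $X$ lies in the domain of normal attraction of $Z_\lambda$ is now a consequence of the other hypotheses.

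The bound in \eqref{grad} ignores the cancellation $\int_\R\omega'=0$. Using it doubles the exponent.

\begin{thm}\label{thm-lin}
If $U$ is a relative score for $Y$, then $H(Y|\,Z_\lambda)\le9C_\lambda^2\,E[U^2]$. Consequently, under the hypotheses of Theorem \ref{thm-main},
\begin{equation}\label{sharp}
H(T_n|\,Z_\lambda)\le9C_\lambda^2\,n^{-(2-\lambda)/\lambda}\,I_\lambda(X),\qquad n\ge1 .
\end{equation}
\end{thm}

\begin{proof}
We may assume $E[U^2]<\infty$. By Theorem \ref{thm-ent}, $H=H(Y|\,Z_\lambda)$ is finite, so $Y$ has a density $p$. Put $d=\|\sqrt p-\sqrt\omega\|_{L^2}$. From $\log r\le r-1$ we get
\[
H=-2\int_{\{p>0\}} p\log\sqrt{\omega/p}\ \ge\ 2-2\int_\R\sqrt{p\,\omega}=d^2 .
\]

For $\psi\in C_c^\infty(\R)$ write $|v_t'|=K_\lambda(\alpha/\beta)\,q_t$, so that $0\le q_t\le1$. Fix $t>0$ and $x$, and let $G=e^{\psi(\alpha x+\beta Z_\lambda)/2}$ and $s=E[G^2]^{1/2}$. We may subtract the constant $s^2=w_t(x)$ from the exponential in \eqref{grad}. The Cauchy--Schwarz inequality then gives
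\begin{align*}
q_t(x)^2&\le\frac{(E|G^2-s^2|)^2}{s^4}\le\frac{E[(G-s)^2]\,E[(G+s)^2]}{s^4}\\
&=4\Big(1-\frac{E[G]^2}{s^2}\Big)=4\min_{c\in\R}E[(cG-1)^2]\le4E[(G-1)^2].
\end{align*}
Integrate against $\omega(x)\,dx$. Since $\alpha^\lambda+\beta^\lambda=1$, the stability of $\omega$ yields
\[
\|q_t\sqrt\omega\|_{L^2}\le2\,\|(e^{\psi/2}-1)\sqrt\omega\|_{L^2}.
\]
Since $q_t\le1$, we also have $\|q_t\sqrt p\|_{L^2}\le d+\|q_t\sqrt\omega\|_{L^2}$. Hence \eqref{key}, \eqref{beta} and the Cauchy--Schwarz inequality imply
\[
\Lambda(\psi)\le C_\lambda\,E[U^2]^{1/2}\Big(d+2\,\|(e^{\psi/2}-1)\sqrt\omega\|_{L^2}\Big).
\]
This extends to bounded Borel functions $\psi$, which are bounded a.e.\ limits of functions in $C_c^\infty(\R)$.

Let $\psi_k$ be the truncation of $\log(p/\omega)$ at the levels $\pm k$. Then $|e^{\psi_k/2}-1|\le|\sqrt{p/\omega}-1|$, so the last bracket is at most $3d$. Moreover $\Lambda(\psi_k)\to H$ by dominated convergence, because $p\log(p/\omega)$ is integrable and $e^{\psi_k}\omega\le p+\omega$. Therefore
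\[
H\le3C_\lambda E[U^2]^{1/2}\,d\le3C_\lambda E[U^2]^{1/2}H^{1/2},
\]
which is the first assertion. The second follows from Lemma \ref{lem-sum}.
\end{proof}

For $n=1$, \eqref{sharp} is a logarithmic Sobolev inequality with the same linear form as the Gaussian one. If $f_n$ is the density of $T_n$, the Csisz\'ar--Kullback inequality
\begin{equation}\label{ck}
\|f_n-\omega\|_{L^1}^2\le2H(T_n|\,Z_\lambda)
\end{equation}
turns \eqref{sharp} into convergence in $L^1(\R)$ at the rate $n^{-(2-\lambda)/(2\lambda)}$, against $n^{-(2-\lambda)/(4\lambda)}$ in \cite{To}. Rates in total variation under hypotheses of a different kind were obtained by Li, Xu and Yang \cite{LXY}.

\section{Conclusions}

The logarithmic derivative of a symmetric stable density of order $1<\lambda<2$ is bounded, while that of the Gaussian density is not. Because of this, the relative entropy is controlled by the first absolute moment of any relative score, and the rate in the central limit theorem reduces to the computation of a variance. The exponent in \eqref{sharp} is the best possible for summands with finite $I_\lambda$ (Section \ref{optimal}). We make no claim of optimality for the constants.

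\section{Appendix}

\subsection{\it The zeros of the density}\label{zeros}

The integral \eqref{Ilambda} does not see the set $F=\{f=0\}$, on which a nonlocal derivative of $f$ need not vanish. We show that if this integral and $I=I(X)$ are both finite, as in \cite{To}, then $\mD_{\lambda-1}f=0$ on $F$. Thus \eqref{def-u} adds nothing to the hypotheses of \cite[Theorem 6]{To}, even when these are read literally.

Since $I<\infty$, the density is absolutely continuous, $f'\in L^1(\R)$, and $\mD_{\lambda-1}f$ is the function $g=\kappa\,|x|^{1-\lambda}*f'$. For $b\in F$, the Cauchy--Schwarz inequality applied to $(\sqrt f)'$ gives $f(y)\le I|y-b|/4$. A second application gives
\[
\int_{|y-b|<r}|y-b|^{1-\lambda}|f'(y)|\,dy\le\frac I2\Big(\int_{|y|<r}|y|^{3-2\lambda}\,dy\Big)^{1/2}=Cr^{2-\lambda}.
\]
So the integral defining $g(b)$ converges absolutely, and on $F$ the function $g$ is the uniform limit of $\kappa\min\{|x|^{1-\lambda},r^{1-\lambda}\}*f'$ as $r\to0$. Hence $g|_F$ is continuous and vanishes at infinity.

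Let $b$ be an endpoint of a component of $\{f>0\}$, and let $J_r$ be the interval of length $r$ in this component which is adjacent to $b$. The mean of $|x-y|^{1-\lambda}$ over $x\in J_r$ is at most $C|b-y|^{1-\lambda}$, as one sees by separating the cases $|b-y|\ge2r$ and $|b-y|<2r$. By dominated convergence, the mean of $g$ over $J_r$ tends to $g(b)$ as $r\to0$. The finiteness of \eqref{Ilambda} makes $g^2/f$ integrable on $J_r$, and so
\[
\Big(\frac1r\int_{J_r}g\Big)^2\le\frac1{r^2}\int_{J_r}f\int_{J_r}\frac{g^2}f\le\frac I8\int_{J_r}\frac{g^2}f\longrightarrow0 .
\]
Thus $g(b)=0$. Such endpoints are dense in $\partial F$, so $g=0$ on $\partial F$.

Finally, on a component of the interior of $F$ we would have
\[
g'(x)=\kappa\lambda(\lambda-1)\int_\R|x-y|^{-1-\lambda}f(y)\,dy>0,
\]
while $g$ would tend to zero at both ends, finite or not. This is impossible. Hence $F=\partial F$, and $g=0$ on $F$.

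\subsection{\it Gaussian perturbations}\label{counter}

Let $X=Z_\lambda+V$, where $V$ is independent of $Z_\lambda$ and symmetric stable of order $\gamma\in(\lambda,2]$, with density $p$. Then $T_n$ has the law of $Z_\lambda+n^{1/\gamma-1/\lambda}V$, so $X$ is centered and lies in the domain of normal attraction of $Z_\lambda$. Its density $f=\omega*p$ is smooth and positive, and the convexity of the Fisher information gives $I(X)\le\min\{I(Z_\lambda),I(V)\}<\infty$. By \eqref{symbol}, $\mD_{\lambda-1}\omega=-x\omega/\lambda$. Since $xf=(x\omega)*p+\omega*(xp)$, we find
\begin{equation}\label{example}
uf=\frac1\lambda\,\omega*(xp),\qquad\text{that is,}\qquad u(X)=\frac1\lambda\,E[V|X].
\end{equation}

Take $V$ Gaussian with variance $\sigma^2$. Then $I(X)\le\sigma^{-2}$ and $I_\lambda(X)\le\sigma^2/\lambda^2$. So $X$ satisfies the hypotheses of \cite[Theorem 4]{To}, and the right-hand side of \eqref{old-lsi} is at most $2^{1/\lambda}$ for every $\sigma$. Given $M>0$, choose $R$ with $P(|Z_\lambda|>R)=e^{-M}$. The function $\psi=M\mathbf 1_{\{|x|>R\}}$ in \eqref{dv} gives
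\[
H(X|\,Z_\lambda)\ge M\,P(|X|>R)-\log2\longrightarrow M-\log2\qquad(\sigma\to\infty).
\]
Hence $H(X|\,Z_\lambda)\to\infty$, and \eqref{old-lsi} fails for every $1<\lambda<2$.

One step at fault in \cite{To} is the passage from $\min\{\alpha^{-2}I(X),\beta^{-2}I(Z_\lambda)\}$ to the bound $2^{2/\lambda}\min\{I(X),I(Z_\lambda)\}$, where only the maximum is justified. However, \eqref{old-lsi} is not rescued by writing the maximum. To see this, represent $Z_\lambda$ as $\sqrt{2S}\,N$, with $N$ standard Gaussian, $S>0$ independent of $N$, and $E[e^{-rS}]=\exp(-r^{\lambda/2})$. Convexity gives
\[
I(X)\le I(Z_\lambda)\le E\Big[\frac1{2S}\Big]=\frac12\,\Gamma\Big(1+\frac2\lambda\Big)\le1,
\]
so the modified right-hand side is at most $2\sigma$. By \eqref{dv}, the relative entropy is jointly lower semicontinuous under weak convergence. Letting $\lambda\uparrow2$ and comparing the two Gaussian limits, we get
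\[
\liminf_{\lambda\uparrow2}H(X|\,Z_\lambda)\ge\frac{\sigma^2}4-\frac12\log\Big(1+\frac{\sigma^2}2\Big),
\]
which exceeds $2\sigma$ for $\sigma=10$.

\subsection{\it Stable perturbations}\label{optimal}

In the same construction take $\widehat p(\xi)=e^{-|\xi|^\gamma}$, with $1+\lambda/2<\gamma<2$. Both $\omega$ and $|x|p$ are bounded by the integrable function $C(1+|x|)^{-\gamma}$, and therefore so is their convolution, with another constant. Also $f(x)\ge c(1+|x|)^{-1-\lambda}$. By \eqref{example},
\[
I_\lambda(X)\le C\int_\R(1+|x|)^{1+\lambda-2\gamma}\,dx<\infty .
\]
On the other hand $\widehat f_n(1)=\exp(-1-n^{1-\gamma/\lambda})$, so that \eqref{ck} gives
\[
H(T_n|\,Z_\lambda)\ge\frac12\,\big|\widehat f_n(1)-\widehat\omega(1)\big|^2\ge c\,n^{-2(\gamma-\lambda)/\lambda}.
\]
As $\gamma\downarrow1+\lambda/2$, the exponent $2(\gamma-\lambda)/\lambda$ decreases to $(2-\lambda)/\lambda$. Hence the exponent in \eqref{sharp} cannot be increased, even if $I(X)$ is assumed finite and the constant is allowed to depend on $X$.

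\end{document}
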